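\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\co{\colon\thinspace}
\def\e{\epsilon}
\def\g{\gamma}
\def\M{\mathcal M}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inj}{inj}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nothing}[thm]{$\!\!$}

\begin{document}
\title{On Belegradek's finiteness theorem\\ for variable negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Belegradek's finiteness and compactness theorem for pinched negatively curved manifolds of finite volume, dimension $\ge 3$, and given fundamental group. The main step is an area estimate for cross-sections of Margulis tubes, which takes the place of group actions on $\mathbf R$-trees.
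\end{abstract}

\section{Introduction}

Mostow rigidity says that a finite volume hyperbolic manifold of dimension at least three can be recovered from its fundamental group. Once the curvature is allowed to vary, the metric can be deformed, and the most one can ask for is compactness. I.~Belegradek~\cite{Bel2} proved that compactness does hold.

Given a group $\pi$, an integer $n\ge 3$, and reals $a\le b<0$, denote by $\M=\M_{a,b,\pi,n}$ the class of complete Riemannian $n$-manifolds of finite volume with $a\le \sec\le b$ and $\pi_1\cong\pi$. Fix $\alpha\in(0,1)$. Our purpose is to give a simpler proof of the following result.

\begin{thm}[{\cite[Theorem 1.1]{Bel2}}]\label{main}
Only finitely many diffeomorphism types occur in $\M$. Moreover, every sequence in $\M$ has a subsequence $(M_k,g_k)$ with the following property. There are a smooth manifold $M$, a complete $C^{1,\alpha}$ metric $g$ of finite volume on $M$, and diffeomorphisms $f_k\co M\to M_k$ such that $f_k^*g_k\to g$ in $C^{1,\alpha}$ on every compact set.
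\end{thm}

The introduction of~\cite{Bel2} defines the class for $b\le 0$, but the proof there assumes $b<0$. Rescalings of a flat torus show that this assumption is necessary.

Two approaches to~\ref{main} are described in~\cite{Bel2}. The older one starts from the volume bound of M.~Gromov and W.~Thurston~\cite{Gro2}. It then applies Gromov's diameter estimate~\cite{Gro1} to closed manifolds with $n\ge4$, and the work of K.~Fukaya~\cite{Fuk}, which uses the weak h-cobordism theorem, to open manifolds with $n\ge 5$. For $n=3$ a volume bound cannot suffice, as hyperbolic Dehn filling shows.

Belegradek's own approach~\cite{Bel1,Bel2} covers all $n\ge3$. A degenerating sequence gives an action of $\pi$ on an $\mathbf R$-tree. The Rips machine~\cite{BF} converts the action into a splitting of $\pi$, and the splitting is excluded by Bass-Serre theory and a homological argument. One then compares the algebraic and geometric limits, and smooths the limit metric in order to study its ends.

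We argue directly, and in the same way in all dimensions. Beyond comparison geometry and the mod~$2$ degree, we use the thick/thin decomposition, the volume bound for straight simplices, and the Cheeger-Gromov compactness theorem. The heart of the matter is the following lemma, which in~\cite{Bel2} is a consequence of the Rips machine argument.

\begin{lem}\label{bounds}
There are $V,\lambda>0$ such that every $M\in\M$ has volume at most $V$ and has no closed geodesic shorter than $\lambda$.
\end{lem}

Here is the idea. Triangulate a compact core of one manifold $M_0\in\M$ and map it to $M$ by straight simplices. The map has degree one, so the $n$-simplices cover $M$; this is the Gromov-Thurston volume bound. Since $n-1\ge2$, the $(n-1)$-simplices have bounded area as well. Now let $\g\in\pi$ be the core of a tube in $M$. Since $\g$ is not short in $M_0$, a hypersurface that cuts across its axis in the universal cover of $M_0$ needs only a bounded number of simplices from each $\langle\g\rangle$-orbit. Again by degree one, the image of this hypersurface cuts across the tube. So the tube has a cross-section of bounded area, and hence bounded radius. The resulting constants are explicit in terms of $M_0$.

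The closest arguments we know concern closed hyperbolic $3$-manifolds. D.~Cooper~\cite{Coo} observed that a straightened presentation complex meets every essential loop. M.~White~\cite{Whi}, and later I.~Agol and Y.~Liu~\cite{AL}, used its bounded area to bound tube radii by the presentation length. They analyze the topology of the part of the complex that lies in the tube; having a fixed manifold $M_0$ as the domain lets us skip that step. Degree one maps onto tubes also appear in Y.~Minsky's bounds on tube radii~\cite{Min}, and straightened dual cycles in the norm estimates of~\cite{CW}; compare also Gromov's treatment of $\mathrm{Out}(\pi)$ in~\cite[\S5.4]{Gro3}. For the ends we keep Belegradek's idea of combining radial vector fields with $C^1$ convergence. We carry it out by the standard device of extending a conjugacy along a flow, and no smoothing of the limit is needed. The group theoretic results of~\cite{Bel2} are neither used nor reproved.

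Section~2 lists the classical facts that we need. Lemma~\ref{bounds} is proved in Section~3, and Theorem~\ref{main} in Section~4.

\section{Preliminaries}

We assume that $\M$ is nonempty and rescale so that $a=-1$. Each $M\in\M$ is written as $X/\pi$, where $X$ is the universal cover. By \emph{area} we mean $(n-1)$-dimensional Hausdorff measure. Homology has coefficients in $\mathbb Z_2$. The volume of an $r$-ball in $X$ lies between its Euclidean value $\omega r^n$ and its value $V_{\mathbb H}(r)$ in curvature $-1$. For the facts in~\ref{cores} and~\ref{thin}, see~\cite[\S10]{BGS} and~\cite{Ebe,Bow}.

\begin{nothing}\label{cores}
\textbf{Parabolic subgroups and cores.}
A nontrivial element of $\pi$ either is \emph{hyperbolic}, that is, translates a geodesic called its axis, or belongs to a maximal parabolic subgroup. Such a subgroup $P$ is the stabilizer of a point at infinity. It is virtually nilpotent, contains no hyperbolic elements, and acts cocompactly on the horospheres about that point. In particular, $P$ is not cyclic, as $n\ge 3$. Conversely, every noncyclic virtually nilpotent subgroup lies in some $P$. So the maximal parabolic subgroups, and hence the hyperbolic elements, are determined by the abstract group $\pi$.

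One can choose open horoballs $H_P$ about these points, equivariantly and with disjoint closures. If $C\subset M$ is the image of their union, then $N=M\setminus C$ is a compact $C^2$ manifold with boundary, and $\overline C\cong\partial N\times[0,\infty)$. We call $N$ a \emph{core}. Every compact subset of $M$ lies in the interior of a core. If $M$ is closed, then $C$ is empty.
\end{nothing}

\begin{nothing}\label{thin}
\textbf{Thick and thin parts.}
The injectivity radius $\inj$ is half the least displacement by a nontrivial element of $\pi$, so it is $1$-Lipschitz. There is $\mu=\mu(n)>0$ such that the following holds for $0<\e\le\mu$. The \emph{$\e$-thick part} $\{\inj\ge\e\}$ of $M$ is compact and nonempty. Its complement has finitely many components. Each has the form $W/G$, where $W\subset X$ is a component of its preimage and $G$ is the stabilizer of $W$, and each is a tube or a cusp.

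For a \emph{tube}, $G$ is generated by a hyperbolic element of translation length $<2\e$ whose axis lies in $W$. Every closed geodesic of length $<2\e$ is a multiple of the central geodesic of a tube. Thus in any single $M$ the lengths of closed geodesics are bounded away from zero.

For a \emph{cusp} $U$, the group $G$ is maximal parabolic. A Busemann function $h$ of its fixed point is $G$-invariant and descends to $\overline U$; we choose the sign so that $h$ increases towards the fixed point. The boundary $\partial U$ is compact and connected, and the gradient flow of $h$ identifies $\overline U$ with $\partial U\times[0,\infty)$. By~\cite{HI}, $h$ is $C^2$ with $|\nabla h|=1$ and $|\nabla^2h|\le1$.
\end{nothing}

\begin{nothing}\label{straight}
\textbf{Straight simplices.}
The straight simplex with ordered vertices $x_0,\dots,x_j\in X$ is the singular simplex defined inductively as the geodesic cone from $x_j$ over the straight simplex on $x_0,\dots,x_{j-1}$. The construction commutes with isometries and with passing to faces. The image lies in every convex set that contains the vertices. If $2\le j\le n$, the image has $j$-dimensional measure at most a constant $v=v(n,b)$; see~\cite[\S1.2]{Gro2} or~\cite{IY}.
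\end{nothing}

\begin{nothing}\label{degree}
\textbf{Degree mod $2$.}
Let $\Omega$ be a locally finite simplicial complex that is a union of $n$-simplices, and let $\partial\Omega$ be its mod~$2$ boundary. Let $f$ be a proper map from $\Omega$ to an $n$-manifold $Y$, and let $y\notin f(\partial\Omega)$. Adding up the singular $n$-simplices $f|\sigma$ whose images contain $y$ gives a class
\[
\deg(f|\Omega,y)\in H_n(Y,Y\setminus\{y\})=\mathbb Z_2 .
\]
As a function of $y$ it is locally constant on $Y\setminus f(\partial\Omega)$, as one sees by replacing $y$ with a small ball.
\end{nothing}

\begin{nothing}\label{CG}
\textbf{Cheeger-Gromov compactness.}
Let $(M_k,g_k,p_k)$ be complete pointed $n$-manifolds with $|\sec|\le1$ and $\inj(p_k)\ge\e>0$. After passing to a subsequence, there are a smooth connected pointed $n$-manifold $(M,p)$ with a complete $C^{1,\alpha}$ metric $g$, an exhaustion of $M$ by open sets $O_k$, and smooth embeddings $\phi_k\co O_k\to M_k$ with $\phi_k(p)=p_k$, such that $\phi_k^*g_k\to g$ in $C^{1,\alpha}$ on compact sets. See~\cite{GW} and~\cite[Chapter 11]{Pet}, and~\cite{CGT} for the injectivity radius away from $p_k$. By completeness, $d(p_k,\phi_k(x))\to d(p,x)$ for all $x$, and if $r<r'$, then $\overline B(p_k,r)\subset\phi_k(B(p,r'))$ for large $k$.
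\end{nothing}

\section{No short geodesics}

Fix a manifold $M_0=X_0/\pi$ in $\M$, a core $N_0$ of $M_0$, and a triangulation of $N_0$ with ordered vertices. Let $m_j$ be the number of its $j$-simplices. Lift the triangulation to the preimage $E\subset X_0$ of $N_0$, which is the universal cover of $N_0$. Choose $D,s>0$ so that every simplex of $E$ has diameter $\le D$ in $X_0$, and every hyperbolic element has translation length $\ge s$ in $X_0$.

Throughout this section $M=X/\pi$ is an arbitrary manifold in $\M$.

\begin{lem}\label{map}
For every compact $Q\subset M$ there is a proper $\pi$-equivariant map $f\co E\to X$, straight on each simplex, such that every $x\in X$ lying over $Q$ satisfies $x\notin f(\partial E)$ and $\deg(f|E,x)=1$.
\end{lem}

\begin{proof}
Take a core $N=M\setminus C$ with $Q$ in its interior, defined by horoballs $H_P\subset X$. By~\ref{cores}, the components of $\partial E$ are horospheres $S_P\subset X_0$ indexed by the same subgroups $P$. Since $\pi$ acts freely on the vertices of $E$, we can map them equivariantly to $X$ so that the vertices of $S_P$ go into $H_P$. Extend by straight simplices. The resulting map $f$ is proper because $E/\pi$ is compact, and $f(S_P)\subset H_P$ because horoballs are convex.

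Thus $f$ covers a map $\bar f\co(N_0,\partial N_0)\to(M,C)$. The maps $N_0\to M$ and $S_P/P\to H_P/P$ are $\pi_1$-isomorphisms of aspherical manifolds, hence homotopy equivalences. So for $y\in Q$ both arrows in
\[
H_n(N_0,\partial N_0)\to H_n(M,C)\to H_n(M,M\setminus\{y\})
\]
are isomorphisms, and $\bar f$ has degree $1$ at $y$. The covering $E\to N_0$ is the pullback of $X\to M$ under $\bar f$. Hence, by excision, $f$ has degree $1$ at each lift of $y$.
\end{proof}

\begin{cor}\label{volume}
$\vol(M)\le m_nv$.
\end{cor}

\begin{proof}
By~\ref{map}, every compact subset of $M$ is covered by the projections of $m_n$ straight $n$-simplices.
\end{proof}

Let $A\subset X$ be a complete geodesic, identified with $\mathbb R$ by arclength. Let $t\co X\to\mathbb R$ be the nearest point projection to $A$, and let $T$ be the open $R$-neighborhood of $A$. We say that a closed set $Z\subset X$ \emph{cuts across} $T$ if $Z$ meets every connected subset of $T$ on which $t$ takes all real values.

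\begin{lem}\label{section}
If $R>1$ and $Z$ cuts across $T$, then $\area(Z\cap T)\ge c_n(R-1)$, where $c_n=2^{1-n}\vol(S^{n-2})$.
\end{lem}

\begin{proof}
Using a parallel normal frame along $A$, write the points of $X\setminus A$ as $\exp_{A(t)}(r\theta)$ with $r>0$ and $\theta\in S^{n-2}$. By assumption, $Z$ meets every fiber of the map
\[
(r,\theta)\co\{1<r<R\}\to(1,R)\times S^{n-2}.
\]
So it is enough to show that the differential of this map has norm $\le2$, where the target carries the product metric.

The tangent vector with coordinates $(\dot t,\dot r,\dot\theta)$ is the orthogonal sum $\dot r\,\partial_r+J(r)$. Here $J$ is the Jacobi field along the radial geodesic with $J(0)=\dot t\,A'(t)$ and $J'(0)=\dot\theta$. These two vectors are orthogonal, so the convex function $|J|^2$ has derivative zero at $0$ and is nondecreasing. Also $|J''|\le|J|$, since $|\sec|\le1$. Taylor's formula in a parallel frame now gives $|J(1)-J(0)-J'(0)|\le|J(1)|/2$. Hence for $r\ge1$
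\[
|\dot\theta|\le|J(0)+J'(0)|\le2|J(1)|\le2|J(r)|.\qedhere
\]
\end{proof}

\begin{prop}\label{radius}
Let $\g\in\pi$ be hyperbolic, and let $T$ be the open $R$-neighborhood of its axis in $X$. If $\delta T\cap T=\emptyset$ for all $\delta\in\pi\setminus\langle\g\rangle$, then
\[
R\le R_0:=1+\lceil D/s\rceil\, m_{n-1}v/c_n .
\]
\end{prop}

\begin{proof}
Assume $R>1$. Since $\overline T/\langle\g\rangle$ is compact, we can take $Q$ in~\ref{map} to be the projection of $\overline T$. We get a map $f\co E\to X$ that has degree $1$ on $T$, with $f(\partial E)$ disjoint from $T$.

By~\ref{cores}, $\g$ is also hyperbolic on $X_0$. Let $u\co X_0\to\mathbb R$ and $t\co X\to\mathbb R$ be the nearest point projections to the two axes of $\g$. They are $1$-Lipschitz, and we orient the axes so that
\[
u\circ\g=u+\ell_0,\qquad t\circ\g=t+\ell,\qquad\text{where }\ell_0\ge s,\ \ell>0.
\]
Let $\Sigma$ be the union of the $(n-1)$-simplices of $E$ that lie in the slab $\{0<u\le D\}$.

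First, we show that $f(\Sigma)$ cuts across $T$. Let $\Omega$ be the union of the $n$-simplices of $E$ that meet $\{u\le0\}$; then $u\le D$ on $\Omega$. An $(n-1)$-simplex of $\partial\Omega$ either lies in $\partial E$, or is a face of an $n$-simplex on which $u>0$. Hence $\partial\Omega\subset\partial E\cup\Sigma$, and $\deg(f|\Omega,\cdot)$ is locally constant on $T\setminus f(\Sigma)$.

As $f$ is proper, $f^{-1}(\overline T)/\langle\g\rangle$ is compact. So the $\g$-invariant function $u/\ell_0-(t\circ f)/\ell$ is bounded on $f^{-1}(\overline T)$; the size of the bound will not matter. Let $x\in T$. If $t(x)$ is sufficiently large, then $u>D$ on $f^{-1}(x)$, so $\deg(f|\Omega,x)=0$. If $t(x)$ is sufficiently negative, then $u\le0$ on $f^{-1}(x)$. In that case every $n$-simplex whose image contains $x$ lies in $\Omega$, so $\deg(f|\Omega,x)=\deg(f|E,x)=1$. No connected subset of $T\setminus f(\Sigma)$ can contain points of both kinds, so $f(\Sigma)$ cuts across $T$.

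Second, we bound the area of $f(\Sigma)\cap T$. Fix an $(n-1)$-simplex $\tau$ of $E$ and a coset $\langle\g\rangle\delta$ in $\pi$. Since $\g$ increases $u$ by at least $s$, at most $\lceil D/s\rceil$ of the simplices $\g^j\delta\tau$ lie in the slab. For each of them
\[
\area\bigl(f(\g^j\delta\tau)\cap T\bigr)=\area\bigl(f(\tau)\cap\delta^{-1}T\bigr).
\]
The sets $\delta^{-1}T$ for different cosets are disjoint, and $\area f(\tau)\le v$ by~\ref{straight}, because $n-1\ge2$. So the entire $\pi$-orbit of $\tau$ contributes at most $\lceil D/s\rceil v$. There are $m_{n-1}$ orbits, and~\ref{section} yields
\[
c_n(R-1)\le\area\bigl(f(\Sigma)\cap T\bigr)\le\lceil D/s\rceil\, m_{n-1}v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bounds}]
By~\ref{volume} we can take $V=m_nv$. Let $W/\langle\g\rangle$ be a tube of the $\mu$-thin part of $M$, where $\g$ has axis $A$ and translation length $\ell$. Let $y$ be a point of $X\setminus W$ closest to $A$. The open $d(y,A)$-neighborhood of $A$ lies in $W$, so $d(y,A)\le R_0$ by~\ref{radius}.

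Since $y\in\partial W$ lies over the $\mu$-thick part, the open $\mu$-balls about the points $\g^jy$ are disjoint. Those with $0\le j\le1/\ell$ lie within $R_0+1+\mu$ of the projection of $y$ to $A$. Comparing volumes, we get
\[
\ell\ge\ell_1:=\omega\mu^n/V_{\mathbb H}(R_0+1+\mu).
\]
By~\ref{thin} we can take $\lambda=\min\{2\mu,\ell_1\}$.
\end{proof}

\section{Diffeomorphism finiteness}

From now on the group $\pi$ enters only through the constants $V$ and $\lambda$. Put $\e=\min\{\mu,\lambda\}/2$, so that the $\e$-thin part of every manifold in $\M$ is a union of cusps. We first combine their Busemann functions into one function that stays close to the distance from a base point.

\begin{lem}\label{function}
There is $L>0$ such that every $M\in\M$ has a point $p$ with $\inj(p)\ge\e$ and a $1$-Lipschitz function $\beta\co M\to[0,\infty)$ satisfying

\smallskip
{\rm(1)} $d(p,x)-2L\le\beta(x)\le d(p,x)$ for all $x\in M$;

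{\rm(2)} on $\{\beta>0\}$ the function $\beta$ is $C^2$, with $|\nabla\beta|=1$ and $|\nabla^2\beta|\le1$.
\end{lem}

\begin{proof}
Set $L=2\e V/(\omega\e^n)$. Let $S$ be a connected subset of the $\e$-thick part, and let $h$ be a locally $1$-Lipschitz function on the open $\e$-neighborhood of $S$. Then $h$ varies by at most $L$ on $S$. Otherwise $S$ would contain more than $L/(2\e)$ points at which the values of $h$ differ pairwise by at least $2\e$. The open $\e$-balls about them would be disjoint and have total volume greater than $V$.

The $\e$-thick part is connected, because $M$ retracts onto it along the cusps. Pick a point $p$ in it. Taking $h=d(p,\cdot)$, we see that the $\e$-thick part lies within distance $L$ of $p$.

Next let $U$ be an $\e$-cusp, and normalize its Busemann function $h$ by $\max_{\partial U}h=0$. On the open $\e$-neighborhood of $\partial U$ we have $\inj<2\e\le\mu$. So this neighborhood lies in the $\mu$-cusp containing $U$, where $h$ is defined. Taking $S=\partial U$, we get $h\ge-L$ on $\partial U$.

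Let $\beta=\max\{h,0\}$ on each $\e$-cusp and $\beta=0$ elsewhere. Then $\beta$ is $1$-Lipschitz, vanishes at $p$, and satisfies~(2). It remains to check the lower bound in~(1) for $x$ in a cusp $U$. Such an $x$ lies on the gradient line of $h$ starting at some $y\in\partial U$, so
\[
d(p,x)\le d(p,y)+h(x)-h(y)\le\beta(x)+2L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given a sequence $(M_k,g_k)$ in $\M$, choose $p_k$ and $\beta_k$ as in~\ref{function}. Pass to a subsequence and take $(M,g,p)$ and $\phi_k$ as in~\ref{CG}. Every compact subset of $M$ has volume $\le V$, since its images in $M_k$ do. Thus $\vol(M,g)\le V$.

By the Arzel\`a-Ascoli theorem we can assume that $\beta_k\circ\phi_k$ converges, uniformly on compact sets, to a function $\beta$. This function satisfies~\ref{function}(1), so it is proper. The Christoffel symbols of $\phi_k^*g_k$ are locally uniformly bounded. Hence~\ref{function}(2) bounds $\beta_k\circ\phi_k$ in $C^2$ near any compact subset of $\{\beta>0\}$, for large $k$. It follows that on $\{\beta>0\}$ the convergence is locally $C^1$, and $|\nabla\beta|=1$.

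Call a smooth vector field $Y$ on an open subset of $M$ \emph{outward} if $|Y|<2$ everywhere, and $d\beta(Y)>1/2$ wherever $\beta\ge1$. On an open subset of $M_k$, call $Y$ outward if $|Y|<2$ everywhere, and $d\beta_k(Y)>1/2$ wherever $\beta_k\ge2$. Outward fields exist near every point: use the zero field, or any smooth extension of the gradient vector at that point. The conditions are convex, so outward fields can be glued by partitions of unity. Fix an outward field $Y$ on $M$.

Let $j>2L+2$ be an integer, and put $Q_j=\{\beta<j\}$. This open set is relatively compact and contains $B(p,j)$. We claim that for large $k$ the map $\phi_k|Q_j$ extends to a diffeomorphism $M\to M_k$.

For large $k$, \ref{function}(1) and~\ref{CG} give $\{\beta_k\le2\}\subset\phi_k(Q_j)$. Also $(\phi_k)_*Y$ is outward on $\phi_k(Q_{j+1})$ for large $k$. Indeed, a point of $Q_{j+1}$ where $\beta_k\circ\phi_k\ge2$ then lies in the compact set $\{1\le\beta\le j+1\}$, on which the convergence is $C^1$. By gluing, we get an outward field $Y_k$ on all of $M_k$ that equals $(\phi_k)_*Y$ on $\phi_k(Q_j)$.

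The fields $Y$ and $Y_k$ are bounded, so their flows $\Phi^t$ and $\Phi_k^t$ are complete. Along a backward orbit of $Y$, the function $\beta$ decreases at a rate greater than $1/2$ as long as $\beta\ge1$. So every backward orbit of $Y$ enters $Q_j$, and none leaves it. Likewise, every backward orbit of $Y_k$ enters $\{\beta_k\le2\}\subset\phi_k(Q_j)$. By the choice of $Y_k$,
\begin{equation}\label{conj}
\phi_k\circ\Phi^{-t}=\Phi_k^{-t}\circ\phi_k\quad\text{on }Q_j,\text{ for all }t\ge0.\tag{$*$}
\end{equation}
Hence, as $t\to\infty$, the open sets $\Phi^t(Q_j)$ increase to $M$, and the open sets $\Phi_k^t(\phi_k(Q_j))$ increase to $M_k$. By~\eqref{conj}, the diffeomorphisms
\[
\Phi_k^t\circ\phi_k\circ\Phi^{-t}\co\ \Phi^t(Q_j)\to\Phi_k^t(\phi_k(Q_j)),\qquad t\ge0,
\]
extend one another. Their union is a diffeomorphism $M\to M_k$ that equals $\phi_k$ on $Q_j$, which proves the claim.

Now choose an increasing sequence $k(j)$ and diffeomorphisms $f_{k(j)}\co M\to M_{k(j)}$ that agree with $\phi_{k(j)}$ on $Q_j$. The sets $Q_j$ exhaust $M$, so $f_{k(j)}^*g_{k(j)}\to g$ in $C^{1,\alpha}$ on every compact set. Finally, we have shown that every sequence in $\M$ has two diffeomorphic terms, so $\M$ contains only finitely many diffeomorphism types.
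\end{proof}

\end{document}
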